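\documentclass{amsart}
\usepackage{amssymb,mathrsfs,array}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\LL{\mathcal L}
\def\TT{\mathscr T}
\def\tr{\operatorname{tr}}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\PGL{\mathrm{PGL}}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Equations of hyperelliptic Shimura curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By studying the action of Atkin--Lehner involutions on dual graphs, we find all triples $(D,N,p)$ with $D>1$ such that the stable reduction of the Shimura curve $X_0^D(N)$ at $p$ is hyperelliptic. The level $N$ need not be squarefree, and $p$ may be $2$ or divide $DN$. Besides the $43$ curves whose equations over $\Q$ were found by Guo and Yang, exactly two curves occur: $X_0^6(25)$ at $p=5$ and $X_0^{14}(9)$ at $p=3$. We give equations for these two curves and for their hyperelliptic fibres, and smooth equations over $\Z[1/DN]$ for the other $43$.
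\end{abstract}
\maketitle

\section{Introduction}

Let $D>1$ be the discriminant of an indefinite quaternion algebra over $\Q$, let $N$ be a positive integer prime to $D$, and let $X_0^D(N)$ be the Shimura curve attached to an Eichler order of level $N$. It is a projective curve over $\Q$ with good reduction outside $DN$. When its genus is at least $2$, it has at every prime $p$ a stable reduction over $\overline\F_p$. A stable curve is called \emph{hyperelliptic} if it is a specialization of a smooth hyperelliptic curve; see \cite{Schwegele} for a recent account. Our purpose is to decide when the reduction of $X_0^D(N)$ is hyperelliptic, and to give equations for the curves that occur. Hyperellipticity is always understood geometrically.

In characteristic $0$ both questions have been answered. Ogg \cite{Ogg} proved that $X_0^D(N)$ is hyperelliptic for exactly the $43$ pairs in Table \ref{table: Ogg}. Equations for some of these curves were found by Gonz\'alez and Rotger, Elkies, Molina, and others. Guo and Yang \cite[Theorem 1]{GY} then obtained equations over $\Q$ for all of them by means of Borcherds forms. Later work, notably that of Padurariu and Saia \cite{PS} and of Assaf and Hashimoto \cite{AH}, treats Atkin--Lehner quotients, again in characteristic $0$.

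\begin{table}[htb]
\caption{Ogg's list}\label{table: Ogg}
$$\begin{array}{c|l}\hline\hline
N=1& D=26,35,38,39,51,55,57,58,62,69,74,82,86,87,\\
&\phantom{D={}}93,94,95,111,119,134,146,159,194,206\\ \hline
N>1&(6,11),(6,17),(6,19),(6,29),(6,31),(6,37),(10,11),\\
&(10,13),(10,19),(10,23),(14,3),(14,5),(15,2),(15,4),\\
&(21,2),(22,3),(22,5),(26,3),(39,2)\\ \hline\hline
\end{array}$$
\end{table}

A curve that is not hyperelliptic may become so modulo $p$. For the classical modular curves between $X_1(N)$ and $X_0(N)$, Derickx and Najman \cite{DN} determined when this happens at a prime $p\nmid N$. For Shimura curves, Stankewicz \cite{Stankewicz} has discussed hyperellipticity and planarity of dual graphs at primes dividing $D$, but we know of no classification, even at the good primes. Our main result treats all primes.

\begin{Theorem}\label{theorem: main}
Assume that $D>1$ and that $X_0^D(N)$ has genus at least $2$.
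\begin{enumerate}
\item[(i)] Let $p$ be any prime. The stable reduction of $X_0^D(N)$ at $p$ is hyperelliptic if and only if $(D,N)$ is in Table \ref{table: Ogg} or $(D,N,p)$ is $(6,25,5)$ or $(14,9,3)$.
\item[(ii)] For $(D,N)$ in Table \ref{table: Ogg}, the equations specified in Appendix A define the smooth model of $X_0^D(N)$ over $\Z[1/DN]$. They therefore form a complete list of equations of hyperelliptic curves $X_0^D(N)$ over every field whose characteristic does not divide $DN$.
\item[(iii)] The two additional curves have the birational models
$$
X_0^6(25):\ \begin{cases}x^2=-5(3z+1)(z-1),\\ y^2=5(z-1)(z+2)(z^2-3z+6),\\ u^2=-5(3z-2)(z+2),\end{cases}
$$
$$
X_0^{14}(9):\ \begin{cases}x^2=3(z^2-1),\\ y^2=-(z^4+31z^2+256),\\ u^2=-z(z-1)(z^2+z+16)\end{cases}
$$
over $\Q$. Their stable reductions, at $5$ and $3$ respectively, are the stable limits at $\epsilon=0$ of the hyperelliptic curves
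\begin{align}
y^2&=(t^2-\epsilon)(1-\epsilon t^2)\prod_{a=\pm1}\big((t-a)^4-\epsilon^4\big),\label{equation: limit 5}\\
y^2&=(1-\epsilon^2t^2-\epsilon^4t^4)\prod_{a\in\F_3}\big((t-a)^4-\epsilon^2(t-a)^2-\epsilon^4\big)\label{equation: limit 3}
\end{align}
over $\overline\F_5((\epsilon))$ and $\overline\F_3((\epsilon))$.
\end{enumerate}
\end{Theorem}

The theorem of Guo and Yang is the generic fibre of Part (ii), and we use both it and Ogg's theorem in the proof. Most of the work lies in Part (i). Ogg bounds $DN$ by counting points modulo a small auxiliary prime, and that tool is lost once the characteristic is prescribed. At good primes we keep his other tool, the count of fixed points of involutions, and extend it to Hecke correspondences. At primes dividing $N$ we use the semistable models of Edixhoven and Parent \cite{EP}. At primes dividing $D$ we compare the hyperelliptic involution of the \v Cerednik--Drinfeld graph with $w_{DN}$ and $w_{DN/p}$. For $p\ge5$ an eigenvalue estimate in the spirit of \cite{CKK} completes the argument. For $p=2,3$ we use instead the arithmetic of short cycles.

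Section \ref{section: stable} collects the facts about stable reduction that we need. Sections \ref{section: good}, \ref{section: N} and \ref{section: D} prove Part (i) for $p\nmid DN$, $p|N$ and $p|D$, respectively; the two new fibres are computed in Section \ref{section: N}. The remaining equations are derived in Section \ref{section: equations}.

\section{Stable reduction of Shimura curves}\label{section: stable}

\subsection{Basic theory}
Throughout, $X=X_0^D(N)$ has genus $g\ge2$, its Atkin--Lehner group is $W$, and $C$ is its stable reduction at $p$. The group $W$ is an elementary abelian $2$-group with one generator for each prime factor of $DN$. Let $\nu(w)$ be the number of fixed points of $w\in W$ on $X$. These numbers are given by the formula in \cite{Ogg}. In particular
\begin{equation}\label{equation: fixed}
\nu(w_{DN})=h(-4DN)+h(-DN),
\end{equation}
where $h$ is the class number and the second term is present only if $DN\equiv3\bmod4$.

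Let $\LL$ consist of the pairs in Table \ref{table: Ogg} and the pairs of genus at most $1$. The latter are $(D,1)$ for $D=6,10,14,15,21,22,33,34,46$, together with $(6,5)$, $(6,7)$, $(6,13)$, $(10,3)$, $(10,7)$. Outside $\LL$ we have $g\ge4$. Indeed, for $N=1$ all curves of genus $3$ are in the table (see \cite[Section 1]{GY}), and for $N>1$ the group $W$ contains $(\Z/2)^3$, which cannot act faithfully on a smooth plane quartic.

Let $\Sigma$ be the dual graph of $C$, regarded as a topological space on which automorphisms act linearly along edges. A \emph{cycle} is an embedded circle.

\begin{Lemma}\label{lemma: iota}
Assume that $C$ is hyperelliptic.
\begin{enumerate}
\item[(i)] There is a unique $\iota\in\Aut C$ acting as $-1$ on $\Pic^0C$. It is a central involution.
\item[(ii)] $W$ acts faithfully on $C$, and if $\iota\in W$, then $(D,N)\in\LL$.
\item[(iii)] $\iota$ fixes each vertex of $\Sigma$ of positive genus, and maps each cycle onto itself, reversing its orientation. The quotient $T=\Sigma/\iota$ is a tree.
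\end{enumerate}
\end{Lemma}

\begin{proof}
Automorphisms of the generic fibre of a stable curve specialize injectively, and $\Aut C$ acts faithfully on $\Pic^0C$ \cite[Theorems 1.11 and 1.13]{DM}. This gives (i) and the first half of (ii). If $w\in W$ induces $\iota$, then $w+1$ vanishes on the special fibre of the semiabelian scheme $\Pic^0$, and hence on the generic fibre. So $X/w$ has genus $0$, and Ogg's theorem applies. Finally, $\iota$ acts as $-1$ on the abelian part of $\Pic^0C$ and on the character group $H_1(\Sigma,\Z)$ of its toric part. This gives (iii).
\end{proof}

We write $\pi:\Sigma\to T$ for the quotient map. The group $W$ acts on $T$, and the fixed set $T^w$ of each $w\in W$ is nonempty and connected.

\subsection{The \v Cerednik--Drinfeld graph}\label{subsection: CD}
Suppose that $p|D$, and put
$$D'=D/p,\qquad n=D'N,\qquad\sigma=w_n,\qquad\omega=w_{DN}.$$
Let $R$ be an Eichler $\Z[1/p]$-order of level $N$ in the definite quaternion algebra of discriminant $D'$. Let $\Gamma$ be its group of units of norm $1$, modulo $\pm1$. It acts on the Bruhat--Tits tree $\TT$ of $\PGL_2(\Q_p)$. A vertex $v$ of $\TT$ determines an Eichler $\Z$-order $R_v\subset R$ of level $N$, and its stabilizer is $\Gamma_v=R_v^\times/\{\pm1\}$. We call $e(v)=|\Gamma_v|$ the \emph{weight} of $v$. The \emph{mass} of a set of vertices is $\sum1/e(v)$. The following facts are standard \cite{BC,Kurihara,Voight}.

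The curve $X$ has a semistable model with dual graph $G=\Gamma\backslash\TT$. The component belonging to $v$ is $\P^1/\Gamma_v$, and the edges at $v$ are the orbits of $\Gamma_v$ on $\P^1(\F_p)$. We identify $\Sigma$ with the subgraph of $G$ that remains after repeatedly deleting vertices of valence $1$. The components of $C$ correspond to the vertices of valence at least $3$ in this subgraph, which we call \emph{essential}. The nodes of $C$ correspond to paths between essential vertices, which we call \emph{chains}. The length of a chain is its number of edges. An automorphism of $C$ is determined by its action on $\Sigma$. The Lefschetz formula gives
\begin{equation}\label{equation: Lefschetz}
\nu(w)=2-2\tr(w|H_1(\Sigma))=2\chi(\Sigma^w)\qquad(w\ne1).
\end{equation}

The group $W$ acts through the normalizer of $R$. Let $J$ be the two-sided ideal of $R$ that is the maximal ideal at primes dividing $D'$ and is $\SM{N\Z_\ell}{\Z_\ell}{N\Z_\ell}{N\Z_\ell}$ at the other primes $\ell\ne p$. Then $R/J$ is commutative, and the traces and norms of elements of $J$ lie in $n\Z[1/p]$. A generator of $J$ has norm $np^j$. It induces $\sigma$ if $j$ is even and $\omega$ if $j$ is odd. A unit of norm $p$ induces $w_p=\sigma\omega$. The graph $G$ is bipartite; $\sigma$ preserves its two sides and $\omega$ exchanges them.

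Each side is in bijection with the ideal classes of $R_v$ and has mass $\varphi(D')\psi(N)/12$, where $\psi(N)=N\prod_{\ell|N}(1+1/\ell)$. If $n>3$, then $n\ge5$ and all weights are at most $3$. In this case the numbers of classes of weight $2$ and $3$ are
\begin{equation}\label{equation: elliptic}
\frac12\prod_{\ell|D'}\left(1-\left(\frac d\ell\right)\right)\prod_{\ell|N}\left(1+\left(\frac d\ell\right)\right)
\end{equation}
with $d=-4$ and $d=-3$, except that the first number is $0$ if $4|N$ and the second is $0$ if $9|N$.

\section{Primes of good reduction}\label{section: good}

We call $C$ \emph{binary} if it is the union of two smooth rational curves. It is convenient to treat binary fibres together with smooth ones.

\begin{Proposition}\label{proposition: good}
Assume that $p\nmid DN$, or that $p$ is odd and $C$ is binary. If $C$ is hyperelliptic, then $(D,N)\in\LL$.
\end{Proposition}

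\begin{proof}
Suppose that $(D,N)\notin\LL$. In the binary case $\iota$ exchanges the components and fixes the $g+1$ nodes, by Lemma \ref{lemma: iota}(iii). So in both cases we have a quotient map $x:C\to C/\iota\simeq\P^1$. Since $\iota\notin W$, the group $W$ acts faithfully on this line.

If $p=2$, then $C$, $\iota$ and $W$ are defined over $\F_2$, so $W$ embeds in $\PGL_2(\F_2)$. This is impossible, because $4$ divides $|W|$.

Let $p$ be odd. Then $|W|=4$, so $N=1$ and $D$ is a product of two primes. Each $w\ne1$ has two fixed points on $\P^1$, whence $\nu(w)\le4$. For smooth $C$ this holds because $w$ is tame, and for binary $C$ it follows from \eqref{equation: Lefschetz}. The class number of $\Q(\sqrt{-D})$ is even. By \eqref{equation: fixed} and the lists of imaginary quadratic fields of class number $2$ and $4$ \cite{Arno,Watkins}, $D$ is one of
$$6,10,15,22,58,\quad14,21,33,34,46,57,82,85,93,133,142,177,253.$$
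For $D=85$ we have $\nu(w_{17})=8$, and for $D=253$ we have $\nu(w_{23})=12$. Outside $\LL$ this leaves $D=133,142,177$, of genus $9,5,9$.

For a prime $\ell\nmid pD$, let $f:X_0^D(\ell)\to X$ be the natural map, of degree $\ell+1$, and let $w'=w_{D\ell}$. Formula \eqref{equation: fixed} gives the following values, all greater than $4(\ell+1)$.
$$\begin{array}{c|ccccc}\hline\hline
(D,\ell)&(133,2)&(133,3)&(142,3)&(142,5)&(177,2)\\ \hline
\nu(w')&20&32&24&32&16\\ \hline\hline
\end{array}$$
Suppose that $p\nmid D$, and choose $\ell\ne p$ from the table. On the reduction of $X_0^D(\ell)$, the maps $xf$ and $xfw'$ have degree $2(\ell+1)$ and agree at $\nu(w')$ points. They are therefore equal, so $fw'=f$ or $fw'=\iota f$. Then $T_\ell w_D=(fw')_*f^*$ acts on the Jacobian as $\pm(\ell+1)$. This contradicts the bound $2\sqrt\ell$ for the eigenvalues of $T_\ell$.

Suppose that $C$ is binary. Then $g+1\le p+1$, so $(D',p)=(7,19),(2,71),(3,59)$, and $G$ has just two vertices. Take $\ell=3,3,2$, respectively. Let $C'$ be the disjoint union of the components on one side of the \v Cerednik--Drinfeld fibre of $X_0^D(\ell)$. On $C'$ the maps $xf$ and $xfw'$ have total degree $\ell+1$. They agree at the $\nu(w')/2>2(\ell+1)$ nodes fixed by $w'$, and hence on a whole component.

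Pulled back to the line $\P^1$ covering this component, the two maps are the quotient maps by $R_v^\times$ and by $R_v'^\times$. Here $R'_v$ is a maximal order such that $R_v\cap R_v'$ is an Eichler order of level $\ell$. So each $\gamma\in R_v^\times$ is congruent modulo $p$ to some $\gamma'\in R_v'^\times$. The element $\ell(\gamma-\gamma')$ of $pR_v$ has norm at most $4\ell^2<p^2$, and is therefore $0$. Thus $R_v^\times$ lies in an Eichler order of level $\ell$. But $R_v$ contains $\sqrt{-1}$ in the first two cases and a primitive cube root of unity in the third, and $\ell$ is inert in the corresponding field. This is a contradiction.
\end{proof}

\section{Primes dividing $N$}\label{section: N}

Write $N=p^kM$ with $k\ge1$ and $p\nmid M$, and put $X_j=X_0^D(p^jM)$. Let $Y$ be the reduction of $X_0$, a smooth curve. Its supersingular points $y_1,\ldots,y_s$ correspond to the ideal classes of an Eichler order of level $M$ in the definite algebra of discriminant $Dp$. Let $e_i=|\Aut y_i|/2$ be their weights. The mass formula and \eqref{equation: elliptic} show that $s\ge2$, with equality exactly when $M=1$ and $Dp\in\{30,42,70,78\}$. For $M=1$ they also give the following weights.
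\begin{equation}\label{equation: weights}
\begin{array}{c|cccccc}\hline\hline
Dp&30&42&70&78&66&110\\ \hline
e_i&3,3&2,2&1,1&1,1&2,2,3,3&1,1,3,3,3,3\\ \hline\hline
\end{array}
\end{equation}

\subsection{Levels $p$ and $p^2$}
By the Serre--Tate theorem, the local structure of $X_j$ at $p$ is that of a classical modular curve; see \cite{Buzzard}. In particular, $X_1$ has a semistable model whose special fibre consists of two copies of $Y$ crossing at the supersingular points. The next lemma is the construction of \cite[Section 2]{EP}. We recall the argument because we need it for $p=2,3$ as well.

\begin{Lemma}\label{lemma: p2}
The curve $X_2$ has a semistable model whose dual graph is the complete bipartite graph on components $E_1,\ldots,E_s$ and $m$ ordinary components, where $m=3$ if $p=2$ and $m=4$ otherwise. Two ordinary components are copies of $Y$, and the others are Igusa curves of level $p$. The curve $E_i$ is
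$$v^2-v=u^{(p+1)/e_i'},$$
where $e_i'$ is the prime-to-$p$ part of $e_i$. Thus $E_i$ is rational only if $(p,e_i)=(2,3)$, $(3,2)$ or $(5,3)$. In the last two cases it has a coordinate that equals $0,\infty$ on the two copies of $Y$ and $\pm1$ on the two Igusa curves.
\end{Lemma}

\begin{proof}
Add an auxiliary level structure prime to $p$, and take a geometric component of the curve of full level $p$. By \cite[13.7.6 and 13.8.4]{KM}, the special fibre of its regular model consists of $p+1$ Igusa curves, indexed by $\P^1(\F_p)$. They all pass through each supersingular point, where the local equation is
$$xy^p-x^py+(\text{higher terms})=(1-\zeta_p)\cdot(\text{unit}).$$
Here $x,y$ are the parameters of the Drinfeld basis. Blow up these points, make the tame base change of degree $p+1$, and normalize. The result is semistable. Each supersingular point is replaced by the curve $xy^p-x^py=1$, which meets the Igusa curves at its points at infinity.

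The level structure $\Gamma_0(p^2)$ is conjugate to the one defined by the diagonal matrices modulo $p$. So we obtain a model of $X_2$ on dividing by the diagonal torus and by the group of the auxiliary level. The quotient is semistable \cite[Proposition 10.3.48]{Liu}. Its components are the quotients of the old ones, up to Frobenius twists, which do not affect the curves in the statement.

The torus has $m$ orbits on $\P^1(\F_p)$ and acts by $(x,y)\mapsto(ax,a^{-1}y)$. Its invariants $u=xy$ and $v=xy^p$ satisfy $v^2-v=u^{p+1}$. An automorphism of $y_i$ multiplies $x$ and $y$ by its eigenvalue on the tangent space. Hence $\Aut y_i$ fixes $v$ and multiplies $u$ by the $e_i'$th roots of unity. This gives the equation of $E_i$. When $(p+1)/e'_i=2$, the required coordinate is $v/u^{e_i'}=(y/x)^{(p-1)/2}$.
\end{proof}

\begin{Proposition}\label{proposition: new fibres}
The stable reductions of $X_0^6(25)$ at $5$ and of $X_0^{14}(9)$ at $3$ are the stable limits of \eqref{equation: limit 5} and \eqref{equation: limit 3}. In particular, they are hyperelliptic.
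\end{Proposition}

\begin{proof}
In both cases $s=2$ and $E_1,E_2$ are rational, by \eqref{equation: weights}.

Let $D=6$. The two copies of $Y$ are rational and are contracted in the stable model. Since $g=5$ and the graph has first Betti number $3$, the two Igusa curves have genus $1$. Each is a double cover of $Y$, branched only at supersingular points and at points with extra automorphisms. The supersingular points have weight $3$, so they are the reductions of the two elliptic points of order $3$. The other two branch points must be the reductions of the elliptic points of order $2$. These two pairs are the fixed points of the commuting involutions $w_3$ and $w_2$, so they are harmonic. Hence the Igusa curve is $\eta^2=\xi^3-\xi$, with supersingular points at $\xi=0,\infty$. Putting $t=\eta/\xi$ and $y=\xi+1/\xi$, we get $y^2=t^4-1$, attached at its two points at infinity.

Let $D=14$. The Igusa curve of level $3$ is $Y$ itself. By \cite{GY}, the curve $X_0^{14}(3)$ is given by $z^2=-9t^2-2$ and $y^2=-7t^4+22t^2+1$. Modulo $3$ this is the union of two copies of $y^2=-t^4+t^2+1$, crossing at infinity. So this quartic is $Y$, and its points at infinity are the supersingular points.

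On the other hand, the right-hand sides of \eqref{equation: limit 5} and \eqref{equation: limit 3} become squares at $\epsilon=0$, which gives two copies of the $t$-line. The roots cluster at $t=0,\infty,\pm1$. A cluster of two roots gives a node joining the two lines. A cluster of four roots gives the curve of genus $1$ found above, joining the two lines through its points at infinity. These are the curves just described.
\end{proof}

\subsection{The general case}
We regard $\Sigma$ as the minimal skeleton of the Berkovich curve $X^{\rm an}$ over $\C_p$. It contains every cycle, every point of positive genus, and every arc joining two of its points. Under a finite morphism of curves, arcs in a skeleton can be lifted from any starting point, and points above a point of positive genus have positive genus \cite{ABBR}.

\begin{Lemma}\label{lemma: three arcs}
Let $f:X\to X'$ be a finite morphism. If $X'^{\rm an}$ contains two points of positive genus joined by three arcs that meet only at their ends, then $C$ is not hyperelliptic.
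\end{Lemma}

\begin{proof}
Suppose that it is, and let $Z$ be the inverse image of the two points. Then $\iota$ fixes $Z$ pointwise. Choose $z\in Z$ such that $\pi(z)$ is an end of the subtree spanned by $\pi(Z)$. The three arcs lift to arcs in $\Sigma$ that leave $z$ in different directions and end in $Z-\{z\}$. Since $\pi^{-1}(\pi(z))=\{z\}$, their images stay in the component of $T-\{\pi(z)\}$ that contains the rest of $\pi(Z)$. So three directions at $z$ lie over one direction of $T$, which is absurd.
\end{proof}

\begin{Proposition}\label{proposition: N}
If $p|N$ and $C$ is hyperelliptic, then $(D,N)\in\LL$ or $(D,N)$ is $(6,25)$ or $(14,9)$.
\end{Proposition}

\begin{proof}
Lemma \ref{lemma: three arcs}, applied to $X\to X_1$, shows that $Y$ is rational or $s=2$. Thus $M=1$, and either $D\in\{6,10,22\}$ or $Dp\in\{30,42,70,78\}$.

Let $k=1$. If $Y$ is rational, then $p$ is odd and $C$ is binary, so Proposition \ref{proposition: good} applies. The only other pair outside $\LL$ is $(35,2)$. There $\iota$ would act on both copies of $Y$ as their hyperelliptic involution $w_{35}$, contrary to Lemma \ref{lemma: iota}(ii).

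Let $k\ge2$. By Lemma \ref{lemma: three arcs} applied to $X\to X_2$, at most one $E_i$ has positive genus. Lemma \ref{lemma: p2} and \eqref{equation: weights} leave
$$(D,p)=(6,5),\ (14,3),\ (15,2).$$
Since $(15,4)\in\LL$, it remains to exclude $k\ge3$ in these three cases.

Let $O\subset X^{\rm an}$ be the finite set of points above the generic point of $Y$. Let $U_1,U_2$ be the inverse images of the residue discs of $y_1,y_2$. Each $U_i$ is a quotient of the Lubin--Tate curve of level $\Gamma_0(p^k)$, so it is connected \cite{Strauch}. It is a component of $X^{\rm an}-O$ whose closure contains $O$. Any two points of $O$ therefore lie on a cycle made of an arc in $U_1$ and an arc in $U_2$.

A point of $O$ has a type $(a,b)$ with $a+b=k$, where $p^a$ is the order of the connected part of the level structure. There is exactly one point of each extreme type $(k,0)$ and $(0,k)$. The other points map to Igusa components of $X_2$, so they have positive genus. If $D\ne6$, the extreme points have positive genus as well. If $D=6$, then $w_2$ fixes the extreme points and exchanges $U_1$ and $U_2$. The image of an extreme point under $\iota$ is fixed by $w_2$ and lies on one of the cycles above, so it belongs to $O$. In all cases $\iota O=O$.

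Take such a cycle through two points of $O$ of positive genus. The involution $\iota$ fixes these points and exchanges the two arcs. So it exchanges the components $\Sigma\cap U_1$ and $\Sigma\cap U_2$ of $\Sigma-O$. By Lemma \ref{lemma: iota}(iii), neither $U_i$ contains a cycle or a point of positive genus. The same is then true of their images in $X_3^{\rm an}$.

We now compute the genus of $X_3$. Its ordinary locus of type $(3,0)$ is isomorphic to the ordinary locus of $X_0$. Its locus of type $(2,1)$ is obtained from the locus of type $(1,1)$ in $X_2$ by extracting a $p$th root of a Serre--Tate parameter. Under this covering the inverse image of a residue disc is a single disc, so the map on reductions is purely inseparable. The other two types are the images of these under $w_{p^3}$. Hence at level $p^3$ the set $O$ has $2m-2$ points, each with one direction into each $U_i$, and their genera add up to $4,6,4$ in the three cases. Adding the first Betti number $2m-3$, we find that $X_3$ has genus $9,11,7$. But $X_0^6(125)$, $X_0^{14}(27)$ and $X_0^{15}(8)$ have genus $25,19,9$.
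\end{proof}

\section{Primes dividing $D$}\label{section: D}

Together with Propositions \ref{proposition: good}, \ref{proposition: new fibres} and \ref{proposition: N}, the next statement proves Theorem \ref{theorem: main}(i).

\begin{Proposition}\label{proposition: D}
If $p|D$ and $C$ is hyperelliptic, then $(D,N)\in\LL$.
\end{Proposition}

We use the notation of Section \ref{subsection: CD}. For the whole section we assume that $C$ is hyperelliptic and $(D,N)\notin\LL$, and we seek a contradiction. Then $C$ is not binary. This follows from Proposition \ref{proposition: good} if $p$ is odd and from $g\ge4$ if $p=2$. In particular $n\ge5$. Inspection of $\LL$ shows further that
\begin{equation}\label{equation: n large}
n>12\quad\text{if }p=3,\qquad n\ge45\text{ and }n\ne47,55\quad\text{if }p=2.
\end{equation}

\subsection{Arithmetic of short paths}
An element of $\Gamma$ of order $2$ or $3$ has trace $0$ or $\pm1$. An element with translation length $2j>0$ on $\TT$ has trace $t/p^j$, with $p\nmid t$ and $|t|<2p^j$. If two elements of finite order have fixed sets at distance $j>0$, their product has translation length $2j$. The second part of the next lemma is the divisibility familiar from the theory of singular moduli \cite{GZ}.

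\begin{Lemma}\label{lemma: traces}
\begin{enumerate}
\item[(i)] If a path of length $j$ in $G$, without backtracking, joins $v$ to $\omega v$ and is not reversed by $\omega$, then $n\le4p^j$. A lift of $\sigma$ that fixes a vertex $v$ of $\TT$ is represented by some $\mu\in R_v$ with $\mu^2=-n$.
\item[(ii)] Let $\alpha,\beta\in R$ have norm $1$ and not commute. Let $a,b,c$ be the traces of $\alpha$, $\beta$ and $\alpha^{\pm1}\beta$. Then $4+abc-a^2-b^2-c^2$ is a positive element of $n\Z[1/p]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lift the path to a geodesic from $v$ to $\mu v$, where $\mu\in R_v\cap J$ has norm $np^j$. We have $n|\tr\mu$ and $(\tr\mu)^2\le4np^j$. If $n>4p^j$, then $\tr\mu=0$, so $\mu$ acts as an involution and reverses the geodesic. The same computation with $j=0$ gives the statement about $\sigma$. The number in (ii) is the norm of $\alpha\beta-\beta\alpha\in J$.
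\end{proof}

In particular, for odd $p$ the involution $\sigma$ fixes at most two directions at a vertex of weight $1$.

\begin{Lemma}\label{lemma: reflection}
\begin{enumerate}
\item[(i)] Every vertex $v$ of $G$ of weight $2$ or $3$ is fixed by $\sigma$, and the lifts of $\sigma$ fixing it invert $\Gamma_v$. Let $K$ be the field generated by $R_v^\times$. Then $v$ is joined to $\omega v$ by an edge if $p$ ramifies in $K$, and by two edges if $p$ splits in $K$.
\item[(ii)] Let $p\le3$, and consider a cycle of length $2$ whose vertices have weight $1$. Call it \emph{exceptional} if $p=3$, the corresponding element of $\Gamma$ has trace $\pm2/3$, and $N$ is even but not divisible by $8$. If the cycle is not exceptional, then $\sigma$ or $\omega$ maps it onto itself, reversing its orientation.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha$ be a generator of $\Gamma_v$ in (i), or the element corresponding to the cycle in (ii). Put $K=\Q(\alpha)$ and $A=K\cap R$. In (ii), the element $p\alpha$ has discriminant $-15$ or $-7$ if $p=2$, and $-35$, $-32$, $-20$ or $-11$ if $p=3$. Each of these class groups is generated by a prime above $p$. So $\Pic A=1$ in all cases.

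We claim that the orthogonal complement $K^\perp$ contains a generator of $J$. It suffices to prove this locally at each $\ell\ne p$, for then $J\cap K^\perp$ is an invertible $A$-module, and any generator of it generates $J$. If $\ell|D'$, then $K_\ell^\perp$ contains an element of odd valuation. If $\ell\nmid n$, then $\Z_\ell^2$ is a free $A_\ell$-module, and conjugation on $A_\ell$ provides the required unit.

Let $\ell|N$, and let $\theta=\SM ab{Nc}d\in A_\ell$ be a nonscalar element. The matrix $\SM{Nx}y{Nz}{-Nx}$ generates $J_\ell$ if $y,z$ are units, and it lies in $K_\ell^\perp$ if
$$(a-d)x+bz+cy=0.$$
These conditions can be met unless $\ell|a-d$ and $\ell|bc$, in which case $(\theta-a)/\ell$ is integral. So they can be met whenever $A_\ell$ is maximal. The only remaining case is $\ell=2$, with $\theta=\pm3\alpha$ of trace $2$ and norm $9$. Here $(a-1)^2+Nbc=-8$. If $8|N$, this forces $4|a-1$, and then $bc$ is odd. The claim follows.

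A generator $\mu\in K^\perp$ of $J$ induces $\sigma$ or $\omega$ and satisfies $\mu\alpha\mu^{-1}=\alpha^{-1}$. This proves (ii). In (i), the group $A^\times$ is transitive on the vertices fixed by $\alpha$, because $\Z[\alpha]$ is a maximal order of class number one. So we may choose $\mu$ to fix $v$, and then it induces $\sigma$. The other lifts fixing $v$ lie in $\mu\Gamma_v$. Finally, a generator of a prime of $\Z[\alpha]$ of norm $p$ induces $w_p=\sigma\omega$, and it moves $v$ along an edge fixed by $\Gamma_v$.
\end{proof}

When $p=2$, a vertex of weight $3$ has valence $1$. We call its neighbour a \emph{foot}.

\begin{Lemma}\label{lemma: chains}
Every inessential vertex of $\Sigma$ is fixed by $\sigma$. For odd $p$ we have $\Sigma=G$. Moreover:
\begin{enumerate}
\item[(i)] If $p\ge7$, all vertices are essential.
\item[(ii)] If $p=5$, the inessential vertices are those of weight $3$, and all chains have length at most $2$.
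\item[(iii)] If $p=3$, the essential vertices are those of weight $1$. A chain not preserved by $\omega$ has only vertices of weight $2$ in its interior. Its length is at most $2$, or at most $3$ if $(D,N)=(21,5)$.
\item[(iv)] If $p=2$, the feet have weight $1$, and the inessential vertices of $\Sigma$ are the feet and the vertices of weight $2$. A chain not preserved by $\omega$ has only feet in its interior. Its length is at most $2$, or at most $3$ if $n=119$ or $143$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For odd $p$, the inessential vertices are found by counting orbits of $\Gamma_v$ on $\P^1(\F_p)$. For $p\le3$, a vertex $v$ of weight $p$ has valence $2$ and is adjacent to $\omega v$, so a chain through it is preserved by $\omega$. For the rest we apply Lemma \ref{lemma: traces}(ii) to pairs of elements of finite order, together with \eqref{equation: elliptic}.

Let $p=5$. Two adjacent vertices of weight $3$ give $n|(10-t)(5+t)$, so $n$ divides one of $14,26,36,44,54,56$. Then $(D',N)$ is $(2,3)$, $(2,7)$, $(2,13)$ or $(11,1)$, and $(D,N)\in\LL$.

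Let $p=3$. Two adjacent vertices of weight $2$ give $n|36-t^2$, so $n$ divides one of $35,32,20,11$. Outside $\LL$ this leaves $(D,N)=(21,5)$. There $G$ has four vertices of weight $2$, so a chain moved by $\omega$ contains at most two of them.

Let $p=2$. Suppose that a vertex of $\TT$ of weight $3$ is within distance $2$ of another vertex of weight greater than $1$. Then $n$ divides one of $5,9,11,23,27,35,39,47$, contrary to \eqref{equation: n large}. So each foot has weight $1$ and has valence $2$ in $\Sigma$. Two adjacent feet give $n|(16-t)(8+t)$, so $n$ divides one of $23,63,95,119,135,143$. Outside $\LL$, the existence of vertices of weight $3$ leaves $n=119,143$. In these cases there are four feet, and we conclude as before.

The first assertion now follows from Lemma \ref{lemma: reflection}(i).
\end{proof}

\subsection{The quotient tree}
By a \emph{vertex} of $T$ we mean the image of an essential vertex. Let $T_0$ be the subtree spanned by the vertices. The rest of $T$ consists of the images of the chains reversed by $\iota$. An end of $T_0$ is called a \emph{leaf}. Its \emph{block} is the subgraph of $\Sigma$ formed by the one or two vertices above it and the chains between them. A block is joined to the rest of $\Sigma$ by at most two edges. There are two cases.

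\smallskip\noindent\emph{Case A: $\omega$ fixes every vertex of $T$.} Since $\omega$ fixes no vertex of $G$, we have $\iota x=\omega x\ne x$ for all essential $x$. As $C$ is not binary, $T_0$ has at least two vertices. The chains above $T_0$ are determined by their ends, so $\omega\iota$ fixes them. Since $\omega\ne\iota$, there is a chain $\varepsilon$ from some $x$ to $\omega x$ with $\omega\varepsilon\ne\varepsilon$. Its length $j$ is odd, and Lemma \ref{lemma: traces}(i) gives
\begin{equation}\label{equation: case A}
n\le4p^j.
\end{equation}

\noindent\emph{Case B: $\omega$ moves a leaf $L$.} We write $S$ for the block of $L$. It is disjoint from $\omega S$. If $L$ and $\omega L$ are adjacent, then $T_0$ is a single edge and $T^\omega$ is its midpoint. So \eqref{equation: fixed} and \eqref{equation: Lefschetz} give
\begin{equation}\label{equation: case B}
h(-4DN)\le4\quad\text{if $L$ and $\omega L$ are adjacent.}
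\end{equation}

\begin{Lemma}\label{lemma: sigma}
In Case B, suppose that every leaf moved by $\omega$ is fixed by $\sigma$. Then $\sigma$ fixes pointwise an edge of $G$ that lies in $\Sigma$ and is not fixed pointwise by $\iota$.
\end{Lemma}

\begin{proof}
The tree $T^\sigma$ contains the path from $L$ to $\omega L$, so $\pi^{-1}(T^\sigma)$ has no isolated points. At each point $x$ of this set, $\sigma x$ is $x$ or $\iota x$. If the conclusion fails, then by continuity $\sigma=\iota$ on the whole set.

Now $\omega x$ lies on the side of $G$ opposite to $x$ and $\sigma x$. Hence $\omega$ fixes no vertex of $T^\sigma$. So the midpoint of the path from $L$ to $\omega L$ is not a vertex, and it is the only point of $T^\omega$. Thus $\omega$ moves every leaf, and $T_0\subset T^\sigma$.

A chain reversed by $\iota$ now joins some $x$ to $\sigma x$, so it has even length. It contains an inessential vertex and is therefore preserved by $\sigma$. Hence $T^\sigma=T$ and $\sigma=\iota$, contrary to Lemma \ref{lemma: iota}(ii).
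\end{proof}

\subsection{Case of $p\ge5$}
By the Jacquet--Langlands correspondence, the adjacency operator of $G$ has eigenvalues $\pm(p+1)$ and $\pm a_p(f)$. Here $f$ runs over the newforms of weight $2$ whose level divides $n$ and is divisible by $D'$. Put
$$\lambda=p+1-\max_f|a_p(f)|\ge(\sqrt p-1)^2.$$
If $F$ is a function on the vertices with $\sum F(v)/e(v)=0$, then
$$\lambda\sum_vF(v)^2/e(v)\le\sum_{\text{edges }uv}(F(u)-F(v))^2.$$
Take two blocks, of masses $m_1$ and $m_2$. Let $F$ be $m_2$ on the first, $-m_1$ on the second, and $0$ elsewhere. We obtain
\begin{equation}\label{equation: spectral}
\lambda\le\frac2{m_1}+\frac2{m_2},\qquad\text{and}\quad\lambda\le\frac2{\min(m_1,m_2)}\ \text{ if no edge joins the blocks.}
\end{equation}
We use the following Hecke eigenvalues \cite{LMFDB}. At level $14$ we have $a_5=a_{11}=0$, at level $30$ we have $a_{11}=0$, and at level $23$ we have $a_7=1\pm\sqrt5$. At levels below $28$ that are prime to $7$, other than $17$ and $23$, we have $|a_7|\le2$.

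\smallskip\noindent\emph{The primes $p\ge7$.} There are no loops, so each block has two vertices and mass at least $2/3$. By \eqref{equation: spectral}, either $\lambda\le3$, or there are just two ideal classes, of weights $e_1,e_2$, and $\lambda\le e_1+e_2$. The weights $e_1=e_2=3$ occur only for $n=14,30$. This excludes $p\ge13$, where $\lambda>6$. For $p=11$ we have $\lambda>5$, so $n=14$ or $30$; but then $\lambda=12$.

Let $p=7$, so that $\lambda>2.7$. In Case A we have $n\le28$ by \eqref{equation: case A}. In Case B, a vertex $v$ of weight $3$ lies on a cycle of length $2$ with $\omega v$. So $\iota v\in\{v,\omega v\}$, and $v\notin S$. Thus $S$ has mass $1$, $3/2$ or $2$. Applied to $S$ and $\omega S$, \eqref{equation: spectral} shows that they are adjacent and have mass $1$. Hence $\varphi(D')\psi(N)=12$, and since $7\nmid n$, we again have $n\le28$.

Now $n=17$ gives $(119,1)\in\LL$. For $n=23$ there are three classes and $\lambda>3$. For all other $n$ we have $\lambda\ge6$ and $n\ne14,30$. Each possibility is contradictory.

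\smallskip\noindent\emph{The prime $p=5$.} Here $\lambda>1.5$. In Case A we have $j=1$ and $n\le20$, and at least two classes have weight at most $2$. This leaves $(D',N)=(19,1)$ or $(7,2)$. The first gives a pair in $\LL$. In the second there are no vertices of weight $3$, so \eqref{equation: spectral} gives $\lambda\le4$, whereas $\lambda=6$.

In Case B, suppose that $v\in S$ has weight $2$. It lies on a cycle of length $2$ with $\omega v$, so $\iota v=v$. Then $v$ and $\omega v$ are the only essential vertices. They have valence $4$, so $g=3$, which is excluded.

Thus the essential vertices of $S$ have weight $1$ and valence $6$. Either $S$ has one essential vertex, two loops and mass $5/3$, or it has two essential vertices, five chains of equal length and mass $2$ or $11/3$. By \eqref{equation: spectral}, the mass is $5/3$ or $2$, and an edge joins $S$ to $\omega S$. The other chain joining them has odd length, hence length $1$. So $S\cup\omega S$ contains all vertices, and $\varphi(D')\psi(N)$ is $20$ or $24$. Therefore
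$$(D',N)=(2,19),\ (2,23),\ (66,1),\ (3,8),\ (3,11),\ (7,3),\ (78,1).$$
The first two give pairs in $\LL$. For the others $h(-4DN)\ge8$ by genus theory, contrary to \eqref{equation: case B}.

\subsection{Case of $p=3$}
Note that for $(D,N)=(21,5)$ there are exactly four essential vertices.

In Case A, \eqref{equation: n large} and \eqref{equation: case A} force $j=3$ and $(D,N)=(21,5)$. Then $T_0$ has two vertices. The involution $\sigma$ fixes $\varepsilon$ and $\omega\varepsilon$ pointwise, since it fixes their interior vertices. It also fixes the unique direction at $x$ that lies above $T_0$. This makes three fixed directions at $x$, which is impossible.

In Case B, the block $S$ has either one essential vertex and a loop, or two essential vertices and three chains.

A loop must have length $2$. Let $\alpha$ be the element of order $2$ at its midpoint, and let $\beta$ correspond to the loop. Then $\beta$ and $\alpha\beta$ have translation length $2$. Lemma \ref{lemma: traces}(ii) gives $n|36-t^2-t'^2$, so $n$ divides one of $34,31,28,19,16,10$. Together with \eqref{equation: elliptic}, this puts $(D,N)$ in $\LL$.

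So $S$ has two essential vertices. If $(D,N)=(21,5)$, then $L$ and $\omega L$ are adjacent, and $h(-420)=8$ contradicts \eqref{equation: case B}. Otherwise the three chains all have length $1$ or all have length $2$.

Suppose that they have length $1$. They form three cycles, none preserved by $\omega$. Since $\sigma$ preserves the sides of $G$, it can reverse such a cycle only by exchanging its two edges, and so it reverses at most one. By Lemma \ref{lemma: reflection}(ii), two of the cycles are exceptional. Apply Lemma \ref{lemma: traces}(ii) to these two, with $a=b=2/3$ and $c=t/3$. We get $n|(6-t)(14+3t)$. As $n$ is even, $t$ is $2,-2,4$ or $-4$, and $n$ divides $80,64,52$ or $20$, respectively. Hence $D'\in\{5,13\}$ and $N\in\{2,4\}$. The only pair outside $\LL$ is $(39,4)$, with $t=4$. Then $R$ contains an element of discriminant $-20$. But in an Eichler order of level $4$ every discriminant is a square modulo $16$.

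So the three chains have length $2$, and this holds for every leaf moved by $\omega$. Since $\sigma$ fixes their midpoints, it preserves $S$. It cannot fix three directions at an essential vertex, so it reverses the chains. Hence a lift $\mu$ of $\sigma$ at a midpoint has no fixed point on $\P^1(\F_3)$, which means that $-n$ is not a square modulo $3$. By Lemma \ref{lemma: traces}(i), $\sigma$ then fixes no edge of $G$. This contradicts Lemma \ref{lemma: sigma}.

\subsection{Case of $p=2$}
In Case A we have $j\le3$ and $n\le32$, contrary to \eqref{equation: n large}. So we are in Case B.

The essential vertices are trivalent, so $S$ is a cycle. Since $g\ge4$, the leaves $L$ and $\omega L$ are not adjacent. Either $S$ contains a foot, or it has length $2$ with both vertices essential. In both cases $\sigma S=S$, by Lemmas \ref{lemma: reflection} and \ref{lemma: chains}. Thus Lemma \ref{lemma: sigma} applies. Also $T^\sigma$ contains $L$ and $\omega L$, so it is not the image of a single chain.

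Let $\mu$ be a lift of $\sigma$ with $\mu^2=-n$. A vertex $v$ of $\TT$ fixed by $\mu$ is called \emph{inner} if $(1+\mu)/2\in R_v$, and \emph{outer} otherwise. The element $\mu$ fixes all three directions at an inner vertex and exactly one at an outer vertex. Its fixed set is as follows.
\begin{itemize}
\item If $n\equiv1\bmod4$, it is an edge with two outer ends.
\item If $n\equiv3\bmod8$, it is an inner vertex with three outer neighbours.
\item If $n\equiv7\bmod8$, it is a line of inner vertices, each with one outer neighbour.
\end{itemize}
At a fixed vertex of weight $1$ the lift is unique, so these terms make sense in $G$. A vertex of weight $3$ is outer, by Lemma \ref{lemma: reflection}(i). Hence the feet are inner if $n\equiv3\bmod4$ and outer otherwise. If $\mu$ fixes an edge from a vertex of weight $1$ to a vertex $v$ of weight $2$, then $v$ is inner, since $\mu$ also fixes the direction fixed by $\Gamma_v$. We need one more observation.
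\begin{enumerate}
\item[$(*)$] Let $v$ be an essential outer vertex. If $\iota$ does not fix pointwise the chain in the $\sigma$-fixed direction at $v$, then $\pi(v)$ is an end of $T^\sigma$.
\end{enumerate}
Indeed, if $\iota v=v$, then $\iota$ would fix that direction, because it commutes with $\sigma$. So $\iota v\ne v$, and $\pi$ is a local homeomorphism at $v$.

\smallskip\noindent\emph{Step 1: $n\equiv3\bmod4$.} Otherwise there are no vertices of weight $2$, by \eqref{equation: elliptic}, and the fixed direction at a foot leaves $\Sigma$. So the edge provided by Lemma \ref{lemma: sigma} has two essential outer ends. By $(*)$ its image is all of $T^\sigma$, which is impossible.

\smallskip\noindent\emph{Step 2: $S$ contains no foot.} Otherwise $\sigma$ fixes $S$ pointwise, as feet are inner. Let $2j$ be the length of $S$. The axis of the corresponding element of $\Gamma$ is the fixed line of some $\mu$, so this element lies in $R\cap\Q(\mu)=\Z[1/2][\mu]$. Hence $4^{j+1}-t^2=nc^2$ with $t,c$ odd. If $j\le2$, then \eqref{equation: n large} leaves only $n=63$. But then $9|N$ and there are no feet. If $j>2$, then $j=3$ and $n=119$ or $143$, by Lemma \ref{lemma: chains}(iv). In neither case is $256-n$ a square.

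Thus $S$ consists of two essential vertices $y$ and $y'=\iota y$ and two edges, which $\sigma$ exchanges. So $y$ and $y'$ are outer. The element $\alpha\in\Gamma$ corresponding to $S$ has trace $\pm1/2$. For if the trace were $\pm3/2$, then $\Z[1/2][\alpha]$ would contain $(1+\sqrt{-7})/2$. This element induces $w_2$ and preserves the axis of $\alpha$, so $\omega=w_2\sigma$ would preserve $S$.

\smallskip\noindent\emph{Step 3: the third neighbours $z,z'$ of $y,y'$ are essential and inner.} If $z$ had weight $2$, the chain through it would join $y$ to $\omega y$, making $L$ and $\omega L$ adjacent. So $z$ has weight $1$ and is inner. If $z$ were a foot, it would have two outer neighbours, so $n\equiv3\bmod8$. Its third neighbour would then be outer, hence essential, and by $(*)$ the tree $T^\sigma$ would be the image of one chain. The same argument applies to $z'$. It follows that $z'=\iota z$. Also $z'\ne z$, since they lie on opposite sides of $G$.

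\smallskip\noindent\emph{Step 4: $n\equiv7\bmod8$.} Otherwise the three neighbours of $z$ are outer and essential. By $(*)$, the tree $T^\sigma$ is a tripod with centre $\pi(z)$. It is preserved by $\omega$, so $\omega z=z'$. A path $z,y,y',z'$ is not reversed by $\omega$, since $\omega y\ne y'$. Lemma \ref{lemma: traces}(i) gives $n\le32$, contrary to \eqref{equation: n large}.

\smallskip\noindent\emph{Step 5: conclusion.} The preceding steps apply to every leaf moved by $\omega$. Among these leaves choose $L$ as far as possible from $T^\omega$. Since $y$ is the only outer neighbour of $z$, no other such leaf is adjacent to $\pi(z)$. In particular $\omega$ moves $\pi(z)$. Of the three directions at $\pi(z)$, one leads to $L$ and one toward $T^\omega$. By the choice of $L$, the third does not lie in $T_0$. So there is a chain from $z$ to $z'$, and it is not preserved by $\omega$. Its length $j$ is odd. Hence $j=1$, or else $j=3$ and $n\in\{119,143\}$.

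This chain gives a path of length $j+2$ from $y$ to $y'$, fixed by $\sigma$. With the two edges of $S$ it forms two cycles of length $j+3$, exchanged by $\sigma$. Apply Lemma \ref{lemma: traces}(ii) to them, with $a=b=t/2^{(j+3)/2}$ and $c=\pm1/2$. We find that $n$ divides a positive integer of the form
$$3(5\cdot2^{j+2}-t^2)\qquad\text{or}\qquad5(3\cdot2^{j+2}-t^2),\qquad t\text{ odd}.$$
For $j=1$ these integers are $117,93,45,115,75$. None has a divisor $n\ge45$ with $n\equiv7\bmod8$. For $j=3$ we would need $160-t^2=119$ or $143$, which is impossible. This completes the proof of Proposition \ref{proposition: D}.\qed

\section{Equations of the curves}\label{section: equations}

\subsection{Smooth models}
We prove Theorem \ref{theorem: main}(ii). For each pair in Table \ref{table: Ogg}, Guo and Yang \cite[Appendix A]{GY} give a model over $\Q$ of the form $y^2=f(x)$, or of the form $y^2=f(x)$, $z^2=q(x)$ with $q$ quadratic. The polynomials have integer coefficients and even degree. We refer to the arXiv version of their table, reading $3s$ for the misprint $3t$ in the entry $(93,1)$. For $(21,2)$ we replace $y$ by $y/z$, so that $f=(9x^2-1)(x^2+7)$. Each equation stands for a double cover of $\P^1$, and a pair of equations for the fibre product.

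\begin{Lemma}\label{lemma: branch}
Let $p\nmid2DN$, and let $d$ be the number of branch points of $x:X\to\P^1$. Either these points are distinct modulo $p$, or at least $d-1$ of them are congruent modulo $p$.
\end{Lemma}

\begin{proof}
The Galois group of $x$ acts tamely on the smooth model of $X$. The quotient is a projective line over $\overline\Z_p$ on which the branch points have distinct reductions. The function $x$ is obtained from a coordinate on this line by a matrix over $\overline\Z_p$ with nonzero reduction. If that reduction is invertible, the first alternative holds. If it has rank one, it collapses all residue classes but one to a single class.
\end{proof}

Consider first the models $y^2=f(x)$. In each case the set of roots of $f$ is stable under an involution $\rho$, which is $x\mapsto-x$, $x\mapsto\pm1/x$ or $x\mapsto2/x$. A residue class containing $d-1$ roots would be fixed by $\rho$, and so would contain a fixed point of $\rho$. It therefore suffices to check that $f$ is a $p$-adic unit at the two fixed points. In the $22$ cases where $f$ is even, its leading and constant coefficients are visibly units in $\Z[1/2DN]$. In nine cases $\rho(x)=-1/x$, and the values are as follows.
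$$\begin{array}{c|ccccc}\hline\hline
(D,N)&(39,1)&(55,1)&(95,1)&(111,1)&(146,1)\\
|f(i)|^2&13^4&5^4&5^8&37^4&2^473^3\\ \hline
(D,N)&(194,1)&(6,11)&(10,23)&(14,5)\\
|f(i)|^2&2^497^3&2^43^211^4&2^85^{12}&5^4\\ \hline\hline
\end{array}$$
For $(134,1)$ we have $\rho(x)=1/x$ and $f(1)f(-1)=2^8\cdot67$. For $(39,2)$ we have $\rho(x)=2/x$ and $f(\sqrt2)f(-\sqrt2)=2^83^{14}$.

In the ten remaining cases, a residue class containing $d-1$ branch points would contain a root of $f$ and a root of $q$. The resultants exclude this.
$$\begin{array}{c|ccccc}\hline\hline
(D,N)&(57,1)&(82,1)&(93,1)&(6,17)&(10,13)\\
\operatorname{Res}(f,q)&19^4&2^441^3&3^431^4&17^6&5^813^2\\ \hline
(D,N)&(10,19)&(14,3)&(15,4)&(21,2)&(26,3)\\
\operatorname{Res}(f,q)&2^819^2&7^6&2^8&2^87^2&13^6\\ \hline\hline
\end{array}$$
The same values show that $f$ and $q$ are nonzero modulo $p$. So all $43$ models are smooth over $\Z[1/2DN]$.

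It remains to treat $p=2$ for the twelve pairs with $DN$ odd. For $D=39,55,95,111$, the polynomials in Appendix A satisfy $P^2-4Q=f(x)$. For the other eight values they satisfy
$$P^2-4Q=2^{-\deg f}f(2x+1).$$
For $D=57,93$, the second equation has discriminant $q(2x+1)$ with respect to $z$. So the new models are isomorphic to the old ones over $\Z[1/2]$.

In every case $P$ has odd leading coefficient, and $P$ is prime to $P'^2Q+Q'^2$ modulo $2$. When $P$ divides $Q$, the latter condition says that $P$ is separable and prime to $Q/P$ modulo $2$. Hence $y^2+Py+Q=0$ is smooth in characteristic $2$, and it is \'etale above $x=\infty$. For $D=57,93$, the second equation reduces to the smooth conic $z^2+z=x+1$, which is ramified only above $x=\infty$. So the fibre product is smooth as well. This proves Part (ii).

\subsection{The two additional curves}
Here we use ramification data, as Elkies does in \cite{Elkies}. As in \cite{GY}, we fix the remaining constants by means of fields of definition of CM-points.

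Let $(D,p)=(6,5)$ or $(14,3)$, let $W_D$ be the Atkin--Lehner group of $X_0^D(1)$, and put $X^*=X_0^D(1)/W_D$. Take the Shimura curve whose level at $p$ consists of the matrices that are scalar modulo $p$, and let $Z$ be its quotient by $W_D$. Since $2$ is not a square modulo $p$, the curve $Z$ is geometrically connected. It is a Galois cover of $X^*$ over $\Q$ with group $\PGL_2(\F_p)$. The inertia group above an elliptic point is the reduction modulo $p$ of its stabilizer. Let $H$ be the diagonal torus and $H^+$ its normalizer. Then $Z/H=X_0^D(p^2)/W_D$, so the function field of $X_0^D(p^2)$ is the compositum of those of $Z/H$ and $X_0^D(1)$.

\smallskip\noindent\emph{The curve $X_0^6(25)$.} Let $t$ be the coordinate on $X^*$ with values $0,1,\infty$ at the elliptic points of order $2,4,6$. These have discriminants $-24,-4,-3$. The function field of $X_0^6(1)$ is
$$\Q\big(\sqrt{-t},\sqrt{3(t-1)}\big),$$
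the constants being determined by the residue fields $\Q(i)$ at $t=1$ and $\Q(\sqrt{-3})$ at $t=\infty$.

In $\PGL_2(\F_5)\simeq S_5$, the inertia generators have cycle types $(2,2,1)$, $(4,1)$ and $(3,2)$. So $Z/S_4$ has genus $0$. Choose its coordinate $r$ to be $\infty$ at the point of index $4$, and $0,10$ at the triple and double poles of $t$. The requirement that $t$ have two double zeros has the unique solution
$$t=1-\frac{108(5r+4)}{r^3(r-10)^2}=\frac{(r^2-4r-6)^2(r-12)}{r^3(r-10)^2}.$$
The group $H^+$ is a Sylow $2$-subgroup of $S_4$. Hence the cubic cover $Z/H^+\to Z/S_4$ is totally ramified above $r=10$, simply ramified above $r=0$ and $r=-4/5$, and unramified elsewhere. In a suitable coordinate $z$ it is therefore
$$\frac r{r-10}=\frac{z^2(1-z)}2.$$
Modulo squares in $\Q(z)$, substitution gives
$$-t\equiv5(z-1)(z+2)(z^2-3z+6),\qquad3(t-1)\equiv-5(3z+1)(z-1).$$

The double cover $Z/H\to Z/H^+$ is ramified where the inertia group is not contained in the cyclic group $H$. This happens at $z=1$, at $z=2/3$, and at exactly two of the three points above $r=12$. The remaining point above $r=12$ is rational, so it is $z=-2$. Thus the cover is generated by a square root of
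$$c(3z-2)(z-1)(z^2-3z+6),\qquad c\in\Q^\times.$$
The points above $z=-1/3$ are CM-points of discriminant $-4$, defined over $\Q(i)$. So $c=\pm1$ up to squares. The points above $z=-2$ are CM-points of discriminant $-24$, defined over $\Q(\sqrt2,\sqrt{-3})$. So this field contains $\sqrt{6c}$, and $c=-1$. These three square classes generate the same group as those in Theorem \ref{theorem: main}(iii).

\smallskip\noindent\emph{The curve $X_0^{14}(9)$.} By \cite{Kurihara,GR}, the function field of $X_0^{14}(1)$ is
$$\Q\big(\sqrt s,\sqrt{-(s^2-13s+128)}\big),$$
where $s$ is a coordinate on $X^*$. The elliptic points are $s=\infty$, $s=0$ and the roots of $s^2-13s+128$, of discriminants $-4,-8,-56$. In $\PGL_2(\F_3)\simeq S_4$, the inertia generators are a $4$-cycle and three transpositions. So the cover of degree $4$ can be written as
$$s=\kappa\,\xi^2(\xi^2+2\xi+b),\qquad\kappa,b\in\Q.$$
The cubic term cannot be absent, since the two nonzero critical values are distinct.

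The sum and product of these critical values are $-\kappa(8b^2-36b+27)/16$ and $\kappa^2b^3(b-1)/16$. Equating them with $13$ and $128$ gives
$$(b-2)(b-9)(343b^2-666b+324)=0.$$
The roots of $\xi^2+2\xi+b$ are CM-points of discriminant $-8$, so they lie in $\Q(\sqrt{-2})$. Hence $b=9$ and $\kappa=-16/27$.

The function field of $Z/H$ is generated by two roots $\xi_1,\xi_2$ of the quartic. With $z=\xi_1+\xi_2+1$ we find
$$s=\frac{4(z^2-1)(z^2+8)^2}{27z^2},\qquad(\xi_1-\xi_2)^2=-\frac{(z-1)(z^2+z+16)}z,$$
$$s^2-13s+128=\frac{4(z^4+31z^2+256)(2z^4-z^2+8)^2}{729z^4}.$$
Removing square factors gives the stated equations. With Proposition \ref{proposition: new fibres}, this completes the proof of Theorem \ref{theorem: main}.

\appendix
\section{Equations over $\Z[1/DN]$}

For the $31$ pairs in Table \ref{table: Ogg} with $DN$ even, take the equations of \cite[Appendix A]{GY}, except that $X_0^{21}(2)$ is to be written as
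$$y^2=(9x^2-1)(x^2+7),\qquad z^2=-x^2-3.$$
For the twelve pairs with $DN$ odd we have $N=1$, and the equation is
$$y^2+Py+Q=0,$$
with $P$ and $Q$ as below. We abbreviate $v=x^2+x$. For $D=57$ and $93$, the equation in $z$ is to be added.
$$\extrarowheight2pt
\begin{array}{c|l}\hline\hline
D&\\ \hline
35&P=v^2,\quad Q=2v^4+8v^3+14v^2+11v+2\\ \hline
39&P=x^4-x^3-x^2+x+1,\quad Q=P\cdot(2x^4-6x^3+x^2+6x+2)\\ \hline
51&P=v^2+1,\quad Q=61v^4+121v^3+79v^2+20v+2\\ \hline
55&P=x^4-x^3+x^2+x+1,\quad Q=P\cdot(x^4-x^2+1)\\ \hline
57&P=x^2,\quad Q=-(2x^4+9x^3+14x^2+9x+2),\\
&z^2+z+4x^2+3x+1=0\\ \hline
69&P=v^2+v,\quad Q=61v^4-18v^3-26v^2+3v+4\\ \hline
87&P=v^3-v^2+2v+1,\quad Q=P\cdot(61v^3+78v^2+34v+5)\\ \hline
93&P=3x^3+x^2-2x-1,\quad Q=-P\cdot(x^2+x),\\
&z^2+z+4x^2+7x+5=0\\ \hline
95&P=x^8+x^7-x^6-4x^5+x^4+4x^3-x^2-x+1,\\
&Q=P\cdot(2x^8+5x^7+5x^6-x^5-3x^4+x^3+5x^2-5x+2)\\ \hline
111&P=x^8-3x^5-x^4+3x^3+1,\\
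&Q=P\cdot(5x^8-11x^7-4x^6+13x^5+9x^4-13x^3-4x^2+11x+5)\\ \hline
119&P=v^5+2v^4+3v^3+6v^2+4v+1,\\
&Q=P\cdot(2v^5-8v^4+3v^3+20v^2+14v+3)\\ \hline
159&P=81v^5+153v^4+157v^3+71v^2+14v+1,\\
&Q=P\cdot(567v^5+1246v^4+1044v^3+404v^2+73v+5)\\ \hline\hline
\end{array}$$

\end{document}
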